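\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Normality of Supersingular Components]{The Irreducible Components of the Siegel Supersingular Locus Are Not Normal in Genus at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every genus $g$ and every prime $p$, whether the irreducible components of the supersingular Rapoport--Zink space of $\mathrm{GSp}_{2g}$ are normal up to homeomorphism. They are if and only if $g\leq 3$. For $g\geq 4$ each component meets itself along a divisor, and so no component of the supersingular locus of the Siegel modular variety is normal, at any full level $n\geq 3$ prime to $p$. The proof has two steps: (i) explicit degenerations of cyclic Dieudonn\'e lattices in genus four and five, and (ii) a retraction of an open part of a component of genus $g$ onto a component of genus $g-2$.
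\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
This paper concerns the singularities of the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$. Like every basic locus, it is uniformized by a Rapoport--Zink (RZ) space \cite{RZ}. For basic loci of Coxeter type, the irreducible components of the reduced RZ space are closures of Deligne--Lusztig varieties. Up to perfection they have the singularities of Schubert varieties, and in particular they are normal; see Vollaard--Wedhorn \cite{VW}, Rapoport--Terstiege--Wilson \cite{RTW} and G\"ortz--He--Nie \cite{GHN}. Beyond these cases one can often describe a dense open part of each component (see, for example, \cite{FHI}), but much less is known about its closure. The first question is whether normality survives. We answer it for the Siegel modular variety in every genus and every characteristic.

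For $g=2$ the components are the projective lines of Moret-Bailly \cite{MB}. For $g=3$ they are obtained by contracting a section of a ruled surface over a Fermat curve \cite{KO}, \cite[\S 9.4]{LO}. For general $g$, building on Oda--Oort \cite{OO}, Li--Oort \cite{LO} parametrized a dense open part of each component by rigid polarized flag type quotients, and found the dimension and the number of components. Viehmann \cite{Vi} treated the components of polarized RZ spaces for all Newton polygons. The loci of higher $a$-number were studied by Harashita \cite{Ha} and by Shimada--Takamatsu \cite{ST2}, and Burger \cite{Bu} recently computed equations for flag type quotients in low genus.

The case $g=4$ has been examined in detail by van der Geer--Harashita \cite{GH} and Shimada--Takamatsu \cite{ST1}. The divisor that we use in genus four, and its covering by flag type quotients, occur in \cite{GH}; that case of our theorem is close to their computations. We know of no earlier result on the normality of the components for $g\geq 5$.

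\subsection{}
To state the results, let $p$ be any prime, $k=\overline{\FF}_p$ and $W=W(k)$. Let $N$ be the rational Dieudonn\'e module of a principally polarized supersingular abelian variety of dimension $g$ over $k$. Write $X(N)$ for the perfect scheme of self-dual Dieudonn\'e lattices in $N$. It is the perfection of the height zero part of the reduced RZ space. Its irreducible components are projective of dimension $\lfloor g^2/4\rfloor$.

A \emph{branch} of an irreducible variety $Z$ at a closed point $z$ is a point of the normalization of $Z$ above $z$. We call $Z$ \emph{unibranch} if it has one branch at every point. This holds exactly when the perfection of $Z$ is normal. Put
\[
m(g)=\begin{cases} p^2+1 & \text{if $g$ is even},\\ 2 & \text{if $g$ is odd}.\end{cases}
\]
Our main theorem, whose proof is completed in \S\ref{sec:final}, is as follows.

\begin{Theorem}\label{thm:main}
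Let $Z$ be an irreducible component of $X(N)$.
\begin{enumerate}
\item If $g\leq 3$, then $Z$ is unibranch.
\item If $g\geq 4$, then $Z$ contains an irreducible closed subset of codimension one, at a general point of which $Z$ has at least $m(g)$ branches.
\end{enumerate}
\end{Theorem}

Part (1) follows at once from the classical descriptions, and is included for completeness. In part (2) we prove only a lower bound for the number of branches.

For $n\geq 3$ prime to $p$, let $\calS_{g,n}$ be the reduced supersingular locus in the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with full level $n$ structure. When $n$ is small, a component of $\calS_{g,n}$ may meet itself because the uniformizing group identifies two of its points. Raising the level removes such identifications, but it does not affect the branches in Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:global}
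Let $Y$ be an irreducible component of $\calS_{g,n}$.
\begin{enumerate}
\item If $g\leq 3$ and $n>2p$, then $Y$ is unibranch.
\item If $g\geq 4$, then $Y$ has at least $m(g)$ branches at a general point of some divisor. In particular, $Y$ is singular in codimension one and is not normal.
\end{enumerate}
\end{Theorem}

Thus, for $g\geq 4$, a component is not locally modeled on a Schubert variety. Nor does it have a resolution with connected fibers, as it does for $g=3$.

Here is the idea of the proof. A component $Z$ is attached to a superspecial lattice $\Lambda$, and a general $M\in Z$ spans a line in $\Lambda/F\Lambda$. This defines a rational map $Z\dashrightarrow \PP^{g-1}$. If $Z$ were normal, the map would extend to a general point of every divisor. For $g=4$ and $g=5$ we exhibit a divisor along which it has $m(g)$ different limits (Theorem \ref{thm:base}). We then show that an open part of $Z$ retracts onto a component of genus $g-2$, and that branches lift along this retraction without loss of codimension (Theorem \ref{thm:step}).

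The paper is arranged as follows. In \S\ref{sec:RZ} we fix conventions on branches and on limits of lattices, and recall the theorem of Li--Oort. The degenerations in genus four and five are in \S\ref{sec:base}, and the retraction is in \S\ref{sec:retr}. In \S\ref{sec:final} we deduce Theorems \ref{thm:main} and \ref{thm:global}.

\section{Rapoport--Zink spaces}\label{sec:RZ}

This section collects the facts about supersingular RZ spaces that we need, and introduces coordinates on a component.

\subsection{Preliminaries: perfect varieties and branches}
From now on, a \emph{variety} is the perfection of a separated $k$-scheme of finite type. Every morphism of varieties is the perfection of a morphism between models of finite type. Dimensions, openness, connectedness of fibers and numbers of branches can be read off from such models. For an irreducible variety $Z$, we denote by $B_m(Z)$ the constructible set of points at which $Z$ has at least $m$ branches. For $m\geq 2$ it is not dense.

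\begin{Proposition}\label{prop:graph}
Let $\Gamma\to Z$ be a proper birational morphism of irreducible varieties. Let $T\subset Z$ be irreducible, locally closed and of codimension one. If the fiber $\Gamma_z$ has at least $m$ points for general $z\in T$, then a general point of $T$ lies in $B_m(Z)$.
\end{Proposition}

\begin{proof}
The preimage of $T$ is not dense in $\Gamma$, so its dimension is at most $\dim T$. Hence $\Gamma_z$ is finite for general $z\in T$. The induced morphism of normalizations $\widetilde\Gamma\to\widetilde Z$ has connected fibers, by Zariski's main theorem. Therefore the connected components of $\widetilde\Gamma_z$ correspond to the branches of $Z$ at $z$. Since $\widetilde\Gamma_z$ maps onto the finite set $\Gamma_z$, there are at least $m$ of them.
\end{proof}

\subsection{Lattices and their limits}\label{sec:limits}
The isocrystal $N$ has dimension $2g$. It carries operators $F,V$ and an alternating form with
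\[
\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma .
\]
For a perfect $k$-algebra $R$, a subscript $R$ means base change from $W$ to $W(R)$. A \emph{lattice} over $R$ is a finite projective $W(R)$-submodule $L\subset N_R$ with $L[1/p]=N_R$. Its dual is written $L^t$. A \emph{Dieudonn\'e lattice} is a lattice stable under $F$ and $V$.

The lattices lying between two fixed ones form a projective variety \cite{Zhu,BS}. The self-dual Dieudonn\'e lattices form the perfect scheme $X(N)$; for its comparison with the RZ space, see \cite[\S 3.2]{Zhu}.

Let $K$ be an algebraic closure of $k((t))$, with absolute value $|\cdot|$ and valuation ring $O$. By properness, a lattice $L$ over $K$ extends uniquely to a lattice $\calL$ over $O$. We write $\lim L$ for the special fiber of $\calL$. The module $\calL$ is free and $W(O)[1/p]\cap W(K)=W(O)$, so $\calL=L\cap N_O$. Consequently, if $L\subset\Lambda_K$ for a lattice $\Lambda$ over $k$, then
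\begin{equation}\label{eq:lim}
\lim L=\text{the image of } L\cap\Lambda_O \text{ in } \Lambda ,
\end{equation}
and $\lim L$ has the same colength in $\Lambda$ as $L$ has in $\Lambda_K$. The formation of $\lim L$ commutes with duals.

\subsection{Irreducible components}

\begin{Definition}
A Dieudonn\'e lattice $\Lambda\subset N$ is \emph{distinguished} if $F\Lambda=V\Lambda$ and $\Lambda^t=F^{g-1}\Lambda$. For such a $\Lambda$ and a lattice $M\subset\Lambda$, let $U_i(M)$ be the image of $M\cap F^i\Lambda$ in the $g$-dimensional space $F^i\Lambda/F^{i+1}\Lambda$. We define the locally closed subset
\[
Z^\circ_\Lambda=\{M\in X(N)\mid M\subset \Lambda,\ \dim U_i(M)=i+1\ \text{ for } 0\leq i\leq g-1\},
\]
and we let $Z_\Lambda$ be its closure.
\end{Definition}

Every $M\in Z_\Lambda$ satisfies $\Lambda^t\subset M\subset\Lambda$. For $M\in Z_\Lambda^\circ$, the lattices $M_i=M+F^{g-1-i}\Lambda$ satisfy
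\[
(F,V)M_i\subset M_{i-1},\qquad \dim M_i/M_{i-1}=i,\qquad (F,V)^iM_i\subset M\cap F^i\Lambda=M_i^t .
\]
So they form a rigid polarized flag type quotient in the sense of \cite[\S 3]{LO}. Conversely, the smallest member of a rigid polarized flag type quotient of $\Lambda$ lies in $Z_\Lambda^\circ$. By uniformization, the results of Li--Oort take the following form.

\begin{Theorem}[{\cite[4.3, 4.9, 6.1]{LO}}]\label{thm:LO}
\leavevmode
\begin{enumerate}
\item For each distinguished $\Lambda$, the variety $Z_\Lambda^\circ$ is irreducible of dimension $\lfloor g^2/4\rfloor$.
\item The irreducible components of $X(N)$ are the $Z_\Lambda$.
\item For given $g$, all pairs $(N,\Lambda)$ with $\Lambda$ distinguished are isomorphic.
\end{enumerate}
\end{Theorem}

By (3), it is enough to study one explicit pair. Put $\varepsilon=(-1)^g$ and $E=W^g$, with $\sigma$ acting on the coordinates. Let $b$ be the bilinear form on $E$ which is the orthogonal sum of $\lfloor g/2\rfloor$ planes with Gram matrix $\left(\begin{smallmatrix}0&1\\-\varepsilon&0\end{smallmatrix}\right)$ and, if $g$ is odd, of a line with Gram matrix $(1)$. Thus $b$ is alternating for even $g$ and symmetric for odd $g$. Adjoin an operator $\Pi$ commuting with $W$ and $\sigma$, and set
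\[
\Pi^2=\varepsilon p,\qquad \Lambda=E\oplus\Pi E,\qquad F=\Pi\sigma,\qquad V=\varepsilon\Pi\sigma^{-1}.
\]
For $x,y\in E$, define
\begin{equation}\label{eq:form}
\langle\Pi^ix,\Pi^jy\rangle=
\begin{cases}
\varepsilon^j(\varepsilon p)^{(i+j-g)/2}\,b(x,y)&\text{if } i+j\equiv g \bmod 2,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This form is alternating and compatible with $F$ and $V$. We have $F^i\Lambda=V^i\Lambda=\Pi^i\Lambda$ and $(\Pi^i\Lambda)^t=\Pi^{g-1-i}\Lambda$, so $\Lambda$ is distinguished. We write $Z=Z_\Lambda$ and $Z^\circ=Z^\circ_\Lambda$.

We use the identification of vector spaces
\[
\Pi^i\Lambda/\Pi^{i+2}\Lambda=\Pi^ik^g\oplus\Pi^{i+1}k^g,
\]
and likewise over $K$. For a subspace $U\subset k^g$, we write $U^\perp$ for its orthogonal under $b$, and $\Pi^iU+\Pi^{i+1}\Lambda$ for the preimage of $U$ in $\Pi^i\Lambda$. For a vector $v$ and $i\in\mathbb Z$, we put $v_i=\sigma^i(v)$.

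\section{Boundary divisors in genus four and five}\label{sec:base}

The rule $M\mapsto U_0(M)$ is a morphism $Z^\circ\to\PP^{g-1}$. Let
\[
\Gamma\subset Z\times\PP^{g-1}
\]
be the closure of its graph. In this section we produce points of $\Gamma$ above $Z\setminus Z^\circ$, and prove the following.

\begin{Theorem}\label{thm:base}
If $g=4$ or $g=5$, then $B_{m(g)}(Z)$ has codimension one in $Z$.
\end{Theorem}

\subsection{Cyclic lattices and pencils}
Call $v\in k^g$ \emph{cyclic} if $v_0,v_2,\dots,v_{2g-2}$ is a basis of $k^g$. Equivalently, $v$ lies in no hyperplane defined over $\FF_{p^2}$. The next statement combines two classical devices: Dieudonn\'e lattices with one generator, as in \cite{OO,LO}, and the pencils of \cite{MB}.

\begin{Proposition}\label{prop:pencil}
Let $g\geq 3$. Let $x\in\Lambda_K$ reduce modulo $\Pi$ to a cyclic vector $v\in k^g$, and suppose that
\begin{equation}\label{eq:integral}
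\langle x,F^ix\rangle\in W(K)\qquad\text{for } 1\leq i\leq g-2 .
\end{equation}
Let $L(x)$ be the Dieudonn\'e lattice over $K$ generated by $Fx$, $Vx$ and $\Lambda_K^t$.
\begin{enumerate}
\item The lattice $L(x)$ has colength $(g-1)(g-2)/2$ in $\Pi\Lambda_K$.
\item If $M_0$ is a self-dual lattice containing $\lim L(x)$, then $(M_0,[v])\in\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $L=L(x)$ and $M=W(K)x+L$. Condition \eqref{eq:integral} also holds for $i=0$, as the form is alternating, and for $i\geq g-1$, as then $F^ix\in\Lambda^t_K$. The adjunction between $F$ and $V$ now gives $M\subset M^t$.

The elements $F^aV^{i-a}x=\pm\Pi^i\sigma^{2a-i}x$ show that $U_i(M)$ contains $v_{-i},v_{-i+2},\dots,v_i$. So $\dim U_i(M)\geq i+1$ for $i\leq g-1$. It follows that $M/\Lambda_K^t$ has length at least $g(g-1)/2$, which is half the length of $\Lambda/\Lambda^t$. Hence $M=M^t$, and all these inequalities are equalities. In other words, $M\in Z^\circ(K)$. Since $L=M\cap\Pi\Lambda_K$, we obtain (1).

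By duality $L^t=M+\Pi^{g-2}\Lambda_K$. So $L^t/L$ is a two-dimensional $K$-vector space killed by $F$ and $V$. Each of its lines defines a self-dual Dieudonn\'e lattice. Apart from $L+\Pi^{g-2}\Lambda_K$, all these lattices meet $\Pi\Lambda_K$ in $L$ and have $U_0=Kv$. They are therefore $K$-points of $Z^\circ$ with image $[v]$ in $\PP^{g-1}$.

Let $\calL$ be the extension of $L$ to $O$. The $O$-module $\calL^t/\calL$ is finitely generated and embeds in $L^t/L$. So it is free of rank two, with reduction $(\lim L)^t/\lim L$. The line $M_0/\lim L$ has infinitely many lifts, and we choose one different from the exceptional line. This gives a $K$-point of the graph which specializes to $(M_0,[v])$.
\end{proof}

\subsection{The case $g=4$}
Here $b$ is alternating. Let $S\subset\PP^3$ be the surface $b(v,v_2)=0$. It is smooth of degree $p^2+1$, hence irreducible and not a plane. So its cyclic points are dense.

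For a Lagrangian plane $U\subset k^4$, the lattice $M(U)=\Pi U+\Pi^2\Lambda$ is self-dual. These lattices form an irreducible variety $T$ of dimension $3$.

\begin{Proposition}\label{prop:four}
If $[v]\in S$ and $U$ is a Lagrangian plane containing $v_{-1}$, then $(M(U),[v])\in\Gamma$.
\end{Proposition}

\begin{proof}
The pairs $(U,[v])$ in question form a $\PP^1$-bundle over $S$, and $\Gamma$ is closed. We may therefore assume that $v$ is cyclic. Choose $A\in K$ with $|A|>1$, and $y\in K^4$ with
\[
b(y,v_{-1})=A,\qquad b(y,v_1)=A^p .
\]
Let $x\in\Lambda_K$ be congruent to $v+\Pi y$ modulo $\Pi^2$. By \eqref{eq:form}, condition \eqref{eq:integral} reads
\[
b(v,\sigma y)+b(y,v_1)=0,\qquad b(v,v_2)=0 .
\]
Both equations hold, since $b(v,\sigma y)=-b(y,v_{-1})^p$.

The lattice $L(x)$ contains $\Pi^2v^\perp+\Pi^3\Lambda_K$, because $v^\perp=\spn(v_{-2},v_0,v_2)$. Pick $e\in k^4$ with $b(e,v)=1$. Modulo that sublattice,
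\[
Fx\equiv \Pi v_1+A^p\,\Pi^2e,\qquad Vx\equiv\Pi v_{-1}+A\,\Pi^2e .
\]
The classes $A^{-p}Fx$ and $Vx-A^{1-p}Fx$ have integral representatives which reduce to $\Pi^2e$ and $\Pi v_{-1}$. By \eqref{eq:lim}, $\lim L(x)$ contains $\Pi kv_{-1}+\Pi^2\Lambda$. Both lattices have colength $3$ in $\Pi\Lambda$, so they are equal. Hence $\lim L(x)\subset M(U)$, and Proposition \ref{prop:pencil} applies.
\end{proof}

Every line of $\PP^3$ meets $S$, so $T\subset Z$. As $\dim Z=4$, it has codimension one. A general Lagrangian plane satisfies $U\cap\sigma^2U=0$. For such a $U$, the pairing $b(u,\sigma^2u')$ is nondegenerate on $U$, and so $\PP(U)$ meets $S$ transversally in $p^2+1$ points $[u]$. For each of them, $v=u_1$ satisfies the hypothesis of Proposition \ref{prop:four}. Thus the fiber of $\Gamma$ over $M(U)$ has at least $p^2+1$ points. By Proposition \ref{prop:graph}, Theorem \ref{thm:base} holds for $g=4$.

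\subsection{The case $g=5$}
Now $b$ is symmetric and $\dim Z=6$.

\subsubsection{The divisor}
Let $S\subset\PP^4$ be defined by $b(v,v_1)=b(v,v_3)=0$. Let $S^\circ$ be the open subset where $b(v,v_5)\neq0$. For $[v]\in S^\circ$,
\begin{equation}\label{eq:gram}
b(v_i,v_j)=0\ \text{ if } |i-j|\in\{1,3\},\qquad b(v_i,v_j)\neq 0\ \text{ if } |i-j|=5 .
\end{equation}
The matrix $(b(v_{2i},v_{2j+5}))_{0\leq i,j\leq 4}$ is then triangular and invertible, so $v$ is cyclic.

If $[v]\in S\setminus S^\circ$, the spaces $\spn(v_0,v_2,v_4)$ and $\spn(v_1,v_3,v_5)$ are orthogonal. Their common dimension is then at most two, and $[v]$ lies on one of the finitely many lines defined over $\FF_{p^2}$. All components of $S$ have dimension at least two. Hence $S^\circ$ is nonempty, of dimension at least two.

We have $(\Pi\Lambda)^t=\Pi^3\Lambda$. Up to a scalar, the form induced on $\Pi\Lambda/\Pi^3\Lambda$ is
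\[
(\Pi y+\Pi^2z,\ \Pi y'+\Pi^2z')\longmapsto b(y,z')-b(z,y').
\]
Let $U\subset k^5$ be a plane and $\beta$ a symmetric bilinear form on $U$. Then
\[
\{\Pi y+\Pi^2z\mid y\in U,\ b(z,\cdot)|_U=\beta(y,\cdot)\}
\]
is a Lagrangian subspace. Its preimage in $\Pi\Lambda$ is a self-dual lattice, which we call $M(U,\beta)$. Put
\[
T=\{M(U,\beta)\mid U=\spn(u_{-1},u_1)\text{ for some } [u]\in S^\circ\}.
\]
The lattice $M(U,\beta)$ determines $U$ and $\beta$, and $U$ determines $ku=\sigma U\cap\sigma^{-1}U$. So $T$ is the injective image of a vector bundle of rank three over $S^\circ$, and $\dim T\geq5$.

For $0\neq y\in U$ and a linear form $\ell$ on $U$, choose $z$ with $b(z,\cdot)|_U=\ell$ and put
\[
L(U,y,\ell)=W(\Pi y+\Pi^2z)+\Pi^2U^\perp+\Pi^3\Lambda .
\]
This lattice has colength $6$ in $\Pi\Lambda$. It is contained in $M(U,\beta)$ when $\ell=\beta(y,\cdot)$.

\begin{Proposition}\label{prop:five}
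Let $[v]\in S^\circ$, and let $U$ be one of the two planes
\[
\text{\rm (Case 1)}\quad \spn(v_{-1},v_1),\qquad\qquad \text{\rm (Case 2)}\quad \spn(v_{-3},v_{-1}).
\]
For every linear form $\ell$ on $U$, there is an $x\in\Lambda_K$ which lifts a nonze multiple of $v$, satisfies \eqref{eq:integral}, and has $\lim L(x)=L(U,v_{-1},\ell)$.
\end{Proposition}

By Proposition \ref{prop:pencil}(1), it suffices to arrange the inclusion $\lim L(x)\supset L(U,v_{-1},\ell)$. We do this in the next three paragraphs.

\subsubsection{A family of generators}
Rescale $v$, and $\ell$ with it, so that $b(v,v_5)=1$. Choose a lift $\tilde v\in E$ of $v$. Replacing $\tilde v$ by $\tilde v+pv'$ changes $p^{-1}b(\tilde v,\tilde v_1)$ modulo $p$ by $b(v',v_1)+b(v',v_{-1})^p$. We may therefore assume that $b(\tilde v,\tilde v_1)\equiv0\bmod p^2$.

Take $x=\tilde v+\Pi y+\Pi^2z$ with $y,z\in E_K$. Only the images of $y$ and $z$ in $K^5$ will matter, and we denote them by the same letters. Put $h=b(y,\sigma y)\in K$. By \eqref{eq:form}, condition \eqref{eq:integral} holds for $i=3$. For $i=2$ and $i=1$ it reads
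\begin{equation}\label{eq:five}
b(y,v_2)=b(y,v_{-2})^{p^2},\qquad b(z,v_{-1})^p+b(z,v_1)=h .
\end{equation}

Fix $e\in k^5$ with $b(e,v)=1$ and $b(e,v_{\pm2})=0$. Given $A,B,C\in K$, we put
\[
y=A^{p^2}v_{-3}+Be+Av_3
\]
and choose $z$ with
\[
b(z,v_1)=C,\qquad b(z,v_{-1})^p=h-C .
\]
By \eqref{eq:gram}, the pairings of $y$ with $v_{-2},v_0,v_2$ are $A,B,A^{p^2}$. So \eqref{eq:five} is satisfied.

The lattice $L(x)$ contains $\Pi^3v^\perp+\Pi^4\Lambda_K$, because $v^\perp=\spn(v_{\pm1},v_{\pm3})$. We compute modulo this sublattice, and let $a\in K$ act through its Teichm\"uller representative $[a]$. The elements $\Pi^2\sigma^jx$ $(j=2,0,-2)$ and $\Pi\sigma^{\pm1}x$ of $L(x)$ become
\begin{equation}\label{eq:gens}
\begin{aligned}
r_2&=\Pi^2v_2+A^{p^2}\,\Pi^3e,\\
r_0&=\Pi^2v_0+B\,\Pi^3e,\\
r_{-2}&=\Pi^2v_{-2}+A\,\Pi^3e,\\
m_+&=\Pi\tilde v_1+\Pi^2\sigma y+(h-C)\,\Pi^3e,\\
m_-&=\Pi\tilde v_{-1}+\Pi^2\sigma^{-1}y+C^{1/p}\,\Pi^3e .
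\end{aligned}
\end{equation}
The terms in $\Pi^2$ and $\Pi^3$ lie in the $K$-vector space $\Pi^2\Lambda_K/\Pi^4\Lambda_K$. No Witt vector carries occur when we combine them.

\subsubsection{The first branch}
In Case 1, take $A,B\in k$ with
\[
B^{1/p}=\ell(v_{-1}),\qquad A^p=\ell(v_1),
\]
and take any $C$ with $|C|>1$. Then $y$, $h$ and the $r_j$ are defined over $k$. The element $[(h-C)^{-1}]\,m_+$ is integral and reduces to $\Pi^3e$. Using the $r_j$, we find that $\lim L(x)$ contains
\[
\Pi^2\spn(v_{-2},v_0,v_2)+\Pi^3\Lambda=\Pi^2U^\perp+\Pi^3\Lambda .
\]
The element $m_--[C^{1/p}(h-C)^{-1}]\,m_+$ is also integral, and it reduces to $\Pi\tilde v_{-1}+\Pi^2\sigma^{-1}y$. Finally,
\[
b(\sigma^{-1}y,v_{-1})=B^{1/p},\qquad b(\sigma^{-1}y,v_1)=A^p .
\]
This proves Proposition \ref{prop:five} in Case 1.

\subsubsection{The second branch}
In Case 2, write $\alpha=\ell(v_{-1})$ and $\gamma=\ell(v_{-3})$. Take any $B$ with $|B|>1$, and choose $A$ with
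\begin{equation}\label{eq:A}
A^{2p}=B^p(B^{1/p}-\alpha).
\end{equation}
Then $|A|^{p^2}=|B|^{(p^2+1)/2}$, and therefore
\[
1<|A|<|B|<|A|^{p^2}.
\]
Put $c=(A/B)^p$ and $\hat y=A^{-p^2}y$. We have $|c|<1$, and $\hat y\in O^5$ reduces to $v_{-3}$. Since $b(v_{-3},v_{-2})=0$, it follows that $|h|<|A|^{p^2+p^3}$.

Let $C$ be a root of smallest absolute value of
\begin{equation}\label{eq:C}
c^pC^p+C=h-\gamma^pA^{p^3}.
\end{equation}
Considering the product of the roots, we get $|C|^p<|A|^{p^2+p^3}|c|^{-p}$. That is,
\begin{equation}\label{eq:Cbound}
|C|<|A|^{p^2}|B|^p .
\end{equation}

The element $A^{-p^2}r_2$ is integral and reduces to $\Pi^3e$. Hence $\Pi^3\Lambda\subset\lim L(x)$. Next we use $r_2$ to eliminate $\Pi^3e$ from the other elements of \eqref{eq:gens}. From $r_0$ and $r_{-2}$ we obtain the subspace $\Pi^2P$, where
\[
P=\spn\bigl(v_0-BA^{-p^2}v_2,\ \ v_{-2}-A^{1-p^2}v_2\bigr)\subset K^5 .
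\]
From $m_\pm$ we obtain elements $m'_\pm=\Pi\tilde v_{\pm1}+\Pi^2w_\pm$, where
\[
w_+=\sigma y-(h-C)A^{-p^2}v_2,\qquad w_-=\sigma^{-1}y-C^{1/p}A^{-p^2}v_2 .
\]

The plane $P$ is the kernel of
\[
\kappa\colon K^5\to K^3,\qquad \kappa(w)=\bigl(b(w,v_{-1}),\ b(w,v_1),\ b(w,\hat y)\bigr).
\]
This map is defined over $O$. Its reduction is given by pairing with the independent vectors $v_{-1},v_1,v_{-3}$, so $\kappa(O^5)=O^3$. We conclude the following.
\begin{itemize}
\item[$(*)$] Suppose that $\Pi a+\Pi^2w\in L(x)$, with $a\in E_O$ and $\kappa(w)\in O^3$. Then $\lim L(x)$ contains an element $\Pi\bar a+\Pi^2\bar w$, where $\bar a$ is the reduction of $a$, and the pairings of $\bar w$ with $v_{-1},v_1,v_{-3}$ form the reduction of $\kappa(w)$.
\end{itemize}

By \eqref{eq:gram} and the equality $b(v_2,\hat y)=1$,
\begin{align*}
\kappa(w_+)&=\bigl(A^p,\ B^p,\ A^{-p^2}C\bigr),\\
\kappa(w_-)&=\bigl(B^{1/p},\ A^p,\ A^{-p^2}(h-C)^{1/p}\bigr).
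\end{align*}
By \eqref{eq:Cbound}, the vector $\kappa(B^{-p}w_+)$ is integral and reduces to $(0,1,0)$. Applying $(*)$ to $[B^{-p}]m'_+$, we get an element $\Pi^2\bar w$ of $\lim L(x)$ with $\bar w\in U^\perp$ and $b(\bar w,v_1)=1$. The reduction of $P$ is the hyperplane $U^\perp\cap v_1^\perp$ of $U^\perp$. Hence
\[
\Pi^2U^\perp+\Pi^3\Lambda\subset\lim L(x).
\]
Lastly, \eqref{eq:A} and \eqref{eq:C} say exactly that
\[
\kappa(w_--cw_+)=(\alpha,0,\gamma).
\]
Applying $(*)$ to $m'_--[c]m'_+$, we get an element $\Pi\tilde v_{-1}+\Pi^2\bar w'$ of $\lim L(x)$ with $b(\bar w',\cdot)|_U=\ell$. This completes the proof of Proposition \ref{prop:five}. \qed

\medskip

Now let $M(U,\beta)\in T$, with $U=\spn(u_{-1},u_1)$. Apply Case 1 of Proposition \ref{prop:five} to $v=u$, and Case 2 to $v=u_2$, each time with $\ell=\beta(v_{-1},\cdot)$. By Proposition \ref{prop:pencil}, the fiber of $\Gamma$ over $M(U,\beta)$ contains the two distinct points $[u]$ and $[u_2]$. In particular $T\subset Z\setminus Z^\circ$, so that $\dim T=5$. Together with Proposition \ref{prop:graph}, this gives Theorem \ref{thm:base} for $g=5$.

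\section{Retraction to lower genus}\label{sec:retr}

In this section $g\geq 3$. We compare $Z$ with a component $Z'$ of genus $g-2$, by means of the projection to a Levi subgroup. Such projections are a standard tool for computing dimensions of affine Deligne--Lusztig varieties; see \cite[\S 5]{GHKR}. What we use here is that the projection has a section.

\begin{Theorem}\label{thm:step}
Let $m\geq2$. If $B_m(Z')$ has codimension one in $Z'$, then $B_m(Z)$ has codimension one in $Z$.
\end{Theorem}

\subsection{Construction of the retraction}
Split off one of the standard hyperbolic planes of $E$, say $E=We_1\oplus E'\oplus We_2$. Correspondingly,
\[
\Lambda=\Lambda_1\oplus\Lambda''\oplus\Lambda_2,\qquad N=N_1\oplus N'\oplus N_2,\qquad N_1^\perp=N_1\oplus N' .
\]
The lattice $\Lambda'=\Pi\Lambda''$ has dual $\Pi^{g-3}\Lambda'$ in $N'$. So it is distinguished in genus $g-2$, and we take $Z'=Z_{\Lambda'}\subset X(N')$. Put $L_1=\Pi^{g-1}\Lambda_1$. This lattice is in perfect duality with $\Lambda_2$.

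Let $Z^*\subset Z$ be the open subset where the projection $\mathrm{pr}_2\colon M\to\Lambda_2$ is surjective. Over $Z^*$, the kernel $M\cap N_1^\perp$ is a direct summand of $M$. By duality, so is $M\cap N_1=L_1$. We therefore have morphisms
\begin{align*}
\rho&\colon Z^*\to X(N'),& \rho(M)&=(M\cap N_1^\perp)/L_1,\\
s&\colon X(N')\to X(N),& s(M')&=L_1\oplus M'\oplus\Lambda_2 .
\end{align*}

\begin{Proposition}\label{prop:retract}
We have $s(Z')\subset Z^*$ and $\rho(Z^*)=Z'$, and $\rho\circ s$ is the identity of $Z'$.
\end{Proposition}

\begin{proof}
Let $M'\in Z^\circ_{\Lambda'}$. Then $U_0(s(M'))=ke_2$, and
\[
U_i(s(M'))=U_{i-1}(M')\oplus ke_2\qquad(1\leq i\leq g-2),
\]
where $U_{i-1}(M')$ is formed with respect to $\Lambda'$. Also $U_{g-1}(s(M'))=k^g$. So $s(M')\in Z^\circ$. Passing to closures gives $s(Z')\subset Z$, and hence $s(Z')\subset Z^*$.

Clearly $\rho\circ s$ is the identity. Thus $\rho(Z^*)$ is irreducible and contains $Z'$. Since $Z'$ is an irreducible component of $X(N')$, the two are equal.
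\end{proof}

\subsection{The fibers}
Note that $\dim Z-\dim Z'=g-1$.

\begin{Proposition}\label{prop:fiber}
For $M'\in Z'(k)$, the fiber $\rho^{-1}(M')$ has dimension at most $g-1$. At most one of its irreducible components of dimension $g-1$ passes through $s(M')$.
\end{Proposition}

\begin{proof}
Consider the groups of homomorphisms of Dieudonn\'e modules
\[
G_1=\Hom(\Lambda_2,\Lambda''/M'),\qquad G_2=\Hom(\Lambda_2,\Lambda_1/L_1).
\]
The module $\Lambda_2$ is generated by $e_2$, with the single relation $(F-\varepsilon V)e_2=0$. So $G_1$ and $G_2$ are the kernels of $F-\varepsilon V=\Pi(\sigma-\sigma^{-1})$ on the two targets. In particular, they are perfect algebraic groups.

For large $r$, the homomorphism
\[
\Pi(\sigma-\sigma^{-1})\colon\ \Lambda''/\Pi^r\Lambda''\longrightarrow\Lambda''/\Pi^{r+1}\Lambda''
\]
has finite kernel. The group $G_1$ is the preimage of $M'/\Pi^{r+1}\Lambda''$, divided by $M'/\Pi^r\Lambda''$. Hence
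\[
\dim G_1\leq\operatorname{length}(\Pi^r\Lambda''/\Pi^{r+1}\Lambda'')=g-2 .
\]
In the same way, $\dim G_2\leq1$.

For $M\in\rho^{-1}(M')$, the lattice $M/L_1\subset\Lambda''\oplus\Lambda_2$ meets $\Lambda''$ in $M'$ and projects onto $\Lambda_2$. So it is the preimage of the graph of an element $\phi(M)\in G_1$.

Suppose that $\phi(M_1)=\phi(M_2)$. Then $M_1+N_1=M_2+N_1$, and by duality $M_1\cap N_1^\perp=M_2\cap N_1^\perp$. For $x_1\in M_1$, choose $x_2\in M_2$ with $x_2-x_1\in N_1$. The class of $x_2-x_1$ in $\Lambda_1/L_1$ depends only on $\mathrm{pr}_2(x_1)$. This defines the unique element $\delta=\delta(M_1,M_2)$ of $G_2$ such that
\[
M_2=(1+\delta\circ\mathrm{pr}_2)M_1 .
\]
Both constructions work over any perfect $k$-algebra, so $\phi$ and $\delta$ are morphisms. The fibers of $\phi$ thus have dimension at most one, and the first assertion follows.

Let $C_1$ and $C_2$ be components of dimension $g-1$ through $s(M')$. Then $\dim G_1=g-2$ and $\dim G_2=1$. Each $C_i$ dominates the identity component $G_1^0$, and all its nonempty fibers have pure dimension one. Since $G_1^0$ is normal, Chevalley's criterion \cite[14.4.4]{EGA} shows that $C_1\to G_1^0$ is universally open.

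Let $D\subset C_1\times_{G_1^0}C_2$ be the open subset where $\delta\in G_2^0$. It contains $(s(M'),s(M'))$, so its image in $C_2$ is open and nonempty. Take $(M_1,M_2)\in D$. The fiber of $C_1$ through $M_1$ contains an irreducible curve through $M_1$, and $\delta(M_1,\cdot)$ maps this curve onto a dense subset of $G_2^0$. As $C_1$ is closed in $Z^*$, it contains $(1+\delta\circ\mathrm{pr}_2)M_1$ for every $\delta\in G_2^0$. In particular $M_2\in C_1$. So $C_1$ contains a dense subset of $C_2$, and $C_1=C_2$.
\end{proof}

\subsection{Lifting the branches}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $\widetilde Z^*\to Z^*$ and $\nu\colon\widetilde Z'\to Z'$ be the normalizations. The morphism $\rho\colon Z^*\to Z'$ is dominant, so it lifts to $\widetilde Z^*\to\widetilde Z'$. Let
\[
H\subset Z^*\times_{Z'}\widetilde Z'
\]
be the image of $\widetilde Z^*$. It is closed and irreducible. Over the normal locus of $Z'$ it is the whole fiber product. Hence it contains a dense part of the section $(s\circ\nu,\mathrm{id})$, and so it contains the entire section.

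Let $M'\in B_m(Z')$, and let $\xi_1,\dots,\xi_m$ be distinct points of $\nu^{-1}(M')$. The fiber of $H\to\widetilde Z'$ over $\xi_i$ is a closed subset of $\rho^{-1}(M')$ containing $s(M')$. All its components have dimension at least $g-1$. By Proposition \ref{prop:fiber}, these $m$ fibers have a common component of dimension $g-1$. Every point of this component has at least $m$ preimages in $H$, and therefore in $\widetilde Z^*$.

We have shown that $B_m(Z)\cap\rho^{-1}(M')$ has dimension $g-1$ for each $M'\in B_m(Z')$. Consequently
\[
\dim B_m(Z)\geq\dim B_m(Z')+g-1=\dim Z-1. \qedhere
\]
\end{proof}

\section{Normality of the irreducible components}\label{sec:final}

We now assemble the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:LO}, all components of a given genus are isomorphic. Since $m(g)=m(g-2)$, part (2) follows from Theorems \ref{thm:base} and \ref{thm:step} by induction on $g$.

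We turn to (1). For $g=1$ the component is a point, and for $g=2$ it is the projective line of $\Lambda/\Pi\Lambda$. For $g=3$ we recall the description in \cite[\S 9.4]{LO}. If $M\in Z^\circ$ and $U_0(M)=kv$, then
\begin{equation}\label{eq:three}
\Pi v^\perp+\Pi^2\Lambda\ \subset\ M\ \subset\ kv+\Pi\Lambda ,
\end{equation}
and stability under $F$ forces $b(v,v_1)=0$. This equation defines a smooth plane curve. The pairs $([v],M)$, with $[v]$ on the curve and $M$ a self-dual lattice satisfying \eqref{eq:three}, form a $\PP^1$-bundle $R$ over it.

The projection $R\to Z$ contracts the section $M=\Pi\Lambda$, and maps its complement bijectively onto $Z^\circ$. So it is proper and surjective, with connected fibers. Since $R$ is normal, it factors through a surjection onto the normalization of $Z$. Hence $Z$ has one branch at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
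Choose a point $(A,\lambda,\eta)$ of $Y$ that lies on no other component. The uniformization theorem \cite[Ch.~6]{RZ} gives an \'etale morphism
\[
\theta\colon X(N)\longrightarrow\calS_{g,n}^{\mathrm{perf}}
\]
whose image contains this point. Its fibers are the orbits of the group of units of $\operatorname{End}(A)[1/p]$ that preserve $\lambda$ and $\eta$. We have $Y=\theta(Z)$ for some component $Z$ of $X(N)$.

The morphism $\theta$ identifies strictly henselian local rings. So $Y$ has at least as many branches at $\theta(M)$ as $Z$ has at $M$. Since $\theta|_Z$ is finite, (2) follows from Theorem \ref{thm:main}(2).

For (1), it is enough to show that $\theta|_Z$ is injective, because $Z\to Y$ is then a universal homeomorphism. Suppose that $\gamma M_1=M_2$, with $M_1,M_2\in Z$ and $\gamma$ in the uniformizing group. As $g\leq3$,
\[
p\gamma M_1\subset p\Lambda\subset\Lambda^t\subset M_1 .
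\]
Thus $p\gamma$ is an endomorphism of the abelian variety $\theta(M_1)$, and it acts as $p$ on the $n$-torsion. So $p(\gamma-1)/n$ is an endomorphism as well.

Since $\gamma$ preserves a polarization, it is semisimple and its eigenvalues have absolute value one. The eigenvalues of $p(\gamma-1)/n$ are therefore algebraic integers whose conjugates all have absolute value at most $2p/n<1$. They must vanish. Hence $\gamma=1$ and $M_1=M_2$.
\end{proof}

\end{document}
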